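\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\Wm}{\underline{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}
\title[Discrete part of the multiplicative spectrum]{Discrete part of the multiplicative Markoff-Lagrange spectrum of Pisot numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Pisot number $\alpha$, let $t_0(\alpha)$ be the least limit point of
\[
\LL(\alpha)=\Big\{\limsup_{n\to\infty}\|\xi\alpha^n\|\ \Big|\ \xi\in\R\Big\}.
\]
Akiyama and Kaneko found $t_0(\alpha)$ and the points below it for quadratic units $\alpha>3$. We do this for all quadratic units, among which the golden mean is the only exception to their formula. We also do it for all but finitely many quadratic Pisot numbers of each norm other than $\pm1$, and there $t_0(\alpha)$ is transcendental. In contrast, in every degree $d\ge3$ there are infinitely many Pisot units for which $t_0(\alpha)$ is algebraic and only finitely many points of $\LL(\alpha)$ lie below it.
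\end{abstract}

\section{Introduction}
\subsection{Background}
Put $\|x\|=\min_{n\in\Z}|x-n|$. The classical Lagrange spectrum consists of the finite values of $(\liminf_n n\|nx\|)^{-1}$. By Markoff's theorem, it opens with an infinite sequence $\sqrt5<\sqrt8<\cdots$ converging to $3$. These terms come only from quadratic irrationals, whereas $3$ comes from uncountably many $x$ (see \cite{CF}).

Akiyama and Kaneko \cite{AK} introduced the multiplicative counterpart
\[
\LL(\alpha)=\{\ell(\xi)\mid\xi\in\R\},\qquad \ell(\xi)=\limsup_{n\to\infty}\|\xi\alpha^n\|.
\]
They proved that it is closed if $\alpha$ is a Pisot number, that is, an algebraic integer $\alpha>1$ whose other conjugates lie in the open unit disc. We write $t_0(\alpha)$ for its least limit point and call $\LL(\alpha)\cap[0,t_0(\alpha))$ its {\bf discrete part}.

\subsection{Earlier work on the discrete part}
For an integer $\alpha\ge2$, Dubickas \cite{Dub} found the least value of $\ell(\xi)$ for irrational $\xi$. It is a transcendental number connected with the Thue-Morse word. It equals $t_0(\alpha)$, and the points below it are listed in \cite[Theorem 3.1]{AK}. For a quadratic unit $\alpha>3$, the main results \cite[Theorems 4.1 and 4.3]{AK} show that the discrete part is an explicit sequence of rationals increasing to $t_0(\alpha)\in\Q(\alpha)$. The first problem in \cite[\S8]{AK} asks about the three quadratic units below $3$. The second asks about Pisot units of degree greater than $2$, in particular whether $t_0(\alpha)$ is transcendental for them.

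Later, Akiyama, Kamae and Kaneko \cite{AKK} carried the underlying symbolic coding over to general linear recurrences, and Kaneko and Steiner \cite{KS} studied spectra of one-sided shifts. Kaneko \cite{Kan26} recently showed that the inhomogeneous spectrum of an integer base can have a finite discrete part. For irrational Pisot numbers the coding is two-sided, and we know of no determination of $t_0(\alpha)$ besides the quadratic units above.

\subsection{Results and organization of the paper}
In \S\ref{Setup} we show for {\bf every irrational Pisot number} that the discrete part consists of rationals and that $t_0(\alpha)$ is the minimum of $\ell$ on $\R\setminus\Q(\alpha)$. This reduces our problems to periodic words.

In \S\ref{Unit} we settle {\bf all quadratic units}. The formulae of \cite{AK} remain true for $(3+\sqrt5)/2$ and $1+\sqrt2$. They fail for the golden mean, whose spectrum begins with
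\[
0,\ \frac13,\ \frac4{11},\ \frac7{19},\ \frac{192}{521},\ \dots\ \longrightarrow\ \frac{2(5-\sqrt5)}{15}.
\]

The two main results are stated in \S\ref{Beyond} and proved in \S\ref{Pf1} and \S\ref{Pf2}. Theorem \ref{Main} gives the discrete part for {\bf quadratic non-units} whose norm satisfies $|\Nm(\alpha)|\le\alpha^{1/100}$, and shows that $t_0(\alpha)$ is {\bf transcendental}. Here past and future digits are weighted at different rates. So the mirror symmetry which leads to balanced words in \cite{AK} is lost, and an infinite renormalization of pairs of words takes its place. Liouville's inequality rules out near ties at each step, and Roth's theorem gives the transcendence.

One might then guess that the discrete part is always infinite, as in Markoff's theorem, and that $t_0(\alpha)$ is transcendental unless $\alpha$ is a quadratic unit. Theorem \ref{Finite} shows that {\bf both guesses are false in every degree $d\ge2$}. For $d\ge3$ the counterexamples are units, so the transcendence question of \cite{AK} has a negative answer in general.

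\section{Basic setup: reduction to periodic words}\label{Setup}
\subsection{General Pisot numbers}
Let $\alpha$ be a Pisot number of degree $d\ge2$, with minimal polynomial $R$ and other conjugates $\alpha_2,\dots,\alpha_d$. We recall the coding of \cite{Kan09,AK}, from the complex analytic viewpoint of \cite{AKK}. On $|z|=1$ expand
\begin{equation}\label{Laurent}
-\frac{z^{d-1}}{R(z)}=\frac1{(\alpha-z)\prod_{j\ge2}(1-\alpha_j/z)}=\sum_{q\in\Z}\tau_qz^q .
\end{equation}
The $\tau_q$ decay exponentially. The only pole outside the circle is $\alpha$, so $\tau_q=\tau_0\alpha^{-q}$ for $q\ge0$, where $\tau_0=\alpha^{d-2}/R'(\alpha)>0$. The expansion at infinity has integer coefficients, so $\tau_{-q}-\tau_0\alpha^q\in\Z$ for $q>0$.

For a bounded integer sequence $s=(s_n)_{n\in\Z}$ put
\[
x_n(s)=\sum_q\tau_qs_{n+q},\qquad M(s)=\sup_n|x_n(s)|.
\]
With $\sigma$ the shift, $x(s)$ is the unique bounded solution of
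\begin{equation}\label{Rec}
s=-\sigma^{1-d}R(\sigma)x .
\end{equation}
Hence $|s_n|\le\Lambda M(s)$ with a constant $\Lambda=\Lambda(\alpha)$. If $s$ vanishes far to the left, then
\begin{equation}\label{Cong}
x_n(s)\equiv\xi(s)\alpha^n\pmod\Z,\qquad\text{where }\xi(s)=\tau_0\sum_ns_n\alpha^{-n}.
\end{equation}
Conversely, given $\xi$, take $x_n\in[-1/2,1/2)$ congruent to $\xi\alpha^n$. Then (\ref{Rec}) defines such a sequence $s$ with $\xi(s)=\xi$, the {\bf digit sequence} of $\xi$. If it is eventually periodic, then $\xi\in\Q(\alpha)$.

For periodic $s$, the sequence $x(s)$ is periodic and rational by (\ref{Rec}). If also $M(s)\le1/2$, then $M(s)\in\LL(\alpha)$, as we see by erasing the left half of $s$.

The proof of the next theorem uses cutting and gluing of words, as in \cite{CF} and \cite[\S2]{AK}.

\begin{theorem}\label{General}
Let $\alpha$ be an irrational Pisot number. Then $0<t_0(\alpha)<1/2$, and $t_0(\alpha)$ is the supremum of those $t$ for which only finitely many periodic $s$ satisfy $M(s)<t$. If $\ell(\xi)<t_0(\alpha)$, then $\xi\in\Q(\alpha)$ and $\ell(\xi)=M(s)\in\Q$ for a periodic $s$. Uncountably many $\xi$ satisfy $\ell(\xi)=t_0(\alpha)$.
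\end{theorem}

\begin{proof}
Let $t_*\ge1/\Lambda$ be the supremum. Suppose that $\ell(\xi)<t<1/2$ and that the digit sequence of $\xi$ is not eventually periodic. We claim that periodic sequences give infinitely many values $M(s)<t$.

Take a long word $z$ which occurs infinitely often in the digit sequence. Cut a remote tail at the beginnings of disjoint occurrences of $z$, obtaining words $w_1,w_2,\dots$. Two of them do not commute, for otherwise all would be powers of one word. Say $A=w_iw_j\ne w_jw_i=B$. Let $\Sigma$ be the compact set of bi-infinite concatenations of $A$ and $B$. Their factors of the same length as $z$ occur in the tail, so $\max_\Sigma M<t$ if $z$ is long and the tail is remote enough.

We have $\sum_k(A_k-B_k)\alpha^{-k}\ne0$. Indeed, otherwise two elements of $\Sigma$ differing in one block would give congruent, hence equal, sequences $x$ by (\ref{Cong}), contrary to (\ref{Rec}). Let $s\in\Sigma$ be periodic and contain both blocks. Then $|x_n(s)|$ can be increased by exchanging a suitable block to the right of $n$, so $M(s)<\max_\Sigma M$. Since such $s$ are dense in $\Sigma$, the claim follows.

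For an infinite set $J$ of positive integers, $\xi=\sum_{j\in J}\alpha^{-j!}$ satisfies $\ell(\xi)=\max_{k\in\Z}\|\alpha^k\|<1/2$. This is because $\|\alpha^k\|$ decays exponentially in $|k|$ and $\alpha^k$ is irrational for $k\ne0$. There are uncountably many such $\xi$, so the claim gives $t_*<1/2$. It also shows that the digit sequence is eventually periodic whenever $\ell(\xi)<t_*$. Thus $\LL(\alpha)$ has no limit point below $t_*$.

Now choose a convergent sequence of distinct periodic sequences $s^{(j)}$ with $M(s^{(j)})<t_*+1/j$. Let $p_i\ge i$ be a common period of $s^{(2i)}$ and $s^{(2i+1)}$. Let $u_i$ be the restriction of either of them to $[0,p_i)$, and put $s=0^\infty u_1u_2\cdots$. A remote factor of $s$ of fixed length is a factor of some $s^{(j)}$ with $j$ large. Hence $\limsup_n|x_n(s)|\le t_*$, and $s$ eventually agrees with the digit sequence of $\xi(s)$. This produces uncountably many $\xi\notin\Q(\alpha)$ with $\ell(\xi)\le t_*$. By the claim, they satisfy $\ell(\xi)=t_*$, and $t_*$ is a limit point of $\LL(\alpha)$.
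\end{proof}

\subsection{Gap words}
From now on $\alpha_2$ is real and is the largest of $\alpha_2,\dots,\alpha_d$ in modulus. Put
\[
a=1/\alpha,\quad \beta=|\alpha_2|,\quad \eta=\alpha_2/\beta,\quad D=1/\tau_0,\quad \kappa_q=\eta^q\tau_{-q}/\tau_0\quad(q\ge0).
\]
For $d=2$ we have $D=\alpha-\alpha_2$ and $\kappa_q=\beta^q$.

Call $s$ {\bf alternating} if the nonzero terms of $(\eta^ns_n)$ form the bi-infinite sequence $\dots,1,-1,1,-1,\dots$. The distances between consecutive nonzero terms form its {\bf gap word}, which determines $s$ up to shift and sign. A nonzero digit $s_n$ corresponds to a {\bf cut} $\cdots r_{-1}r_0.r_1r_2\cdots$ of the gap word. There $Ds_nx_n=1-W$, where
\begin{equation}\label{PQ}
W=P+Q,\quad P=\kappa_{r_0}-\kappa_{r_0+r_{-1}}+\cdots,\quad Q=(\eta a)^{r_1}-(\eta a)^{r_1+r_2}+\cdots .
\end{equation}
For a word $w=r_1\cdots r_j$ of positive integers put
\[
|w|=r_1+\dots+r_j,\qquad\lambda(w)=(-1)^j\beta^{|w|},\qquad\mu(w)=(-1)^j(\eta a)^{|w|}.
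\]
Moving the cut to the left across $w$ transforms $Q$ by an affine map of slope $\mu(w)$. For $d=2$, moving it to the right across $w$ transforms $P$ by an affine map of slope $\lambda(w)$. These maps depend only on $w$.

Let $v(w)\in\Q$ be the value $M(s)$ for the periodic gap word $w^\infty$. Let $\Wm(w)$ be the minimum of $W$ over the cuts of $w^\infty$.

In \S\ref{Pf1} and \S\ref{Pf2} we shall have $\sum_{q\ne0}|\tau_q|<\tau_0/2$. Then $DM(s)\le1$ implies $|s_n|\le1$ for all $n$, and
\[
v(w)=(1-\Wm(w))/D .
\]
If a sequence over $\{0,\pm1\}$ is not known to be alternating, then $1-Ds_nx_n$ is still given by (\ref{PQ}) up to the signs of the terms. The first terms of $P$ and $Q$ are then $e\kappa_{r_0}$ and $e'(\eta a)^{r_1}$. Here $e$ (resp.\ $e'$) is $1$ if the sign alternates across the gap $r_0$ (resp.\ $r_1$), and $-1$ otherwise.

\section{Discrete part of $\LL(\alpha)$: all quadratic units}\label{Unit}

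\begin{theorem}\label{Units}
Let $\alpha>1$ be a quadratic unit of trace $b$, other than the golden mean. Put
\[
(T,z)=\begin{cases}(1/(1+\alpha),\ \alpha^{-1})&\text{if }\alpha_2>0,\\ (b/(1+\alpha^2),\ \alpha^{-2})&\text{if }\alpha_2<0.\end{cases}
\]
Then $t_0(\alpha)=T$, and the discrete part is $\{T(1-z^n)/(1-z^{n+1})\mid n\ge0\}$.
\end{theorem}

\begin{proof}
These numbers are the fractions $p_n/q_n$ of \cite{AK} in closed form, and \cite[Theorem 4.3]{AK} is the case $\alpha_2<0$, $b\ge3$. So let $\alpha_2>0$ or $\alpha=1+\sqrt2$. In both cases $T=1/(1+\alpha)$ and $z<1/2$.

Let $s\ne0$ be periodic with $M(s)\le T$. Since $s=(\alpha-\sigma)(1-\alpha_2\sigma^{-1})x$, the numbers
\[
p_n=\sum_{k\ge0}\alpha_2^ks_{n-k}=\alpha x_n-x_{n+1},\qquad q_n=\sum_{k\ge0}a^ks_{n+k}=\alpha x_n-\eta x_{n-1}
\]
lie in $[-1,1]$. From $q_n=s_n+aq_{n+1}$ and $p_n=s_n+\alpha_2p_{n-1}$ we get $|s_n|\le1$. We also see that $p_n$ and $q_n$ have the sign of $s_n$ when $s_n\ne0$.

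For consecutive nonzero digits $s_n,s_{n+r}$, the relation $q_n=s_n+a^rq_{n+r}$ forces $s_{n+r}=-s_n$. Then $p_{n+r}=s_{n+r}+\alpha_2^rp_n$ forces $\alpha_2^r>0$. Put $\nu=1$ if $\alpha_2>0$ and $\nu=2$ otherwise. After a shift, $s$ is supported on $\nu\Z$, and $s_{\nu n}=y_n-y_{n-1}$ with a periodic $y\in\{0,1\}^\Z$. For any $s$ of this form,
\[
x_{\nu n}=TS_n,\qquad S_n=\sum_{k\ge0}e_kz^k,\qquad e_k=y_{n+k}-y_{n-1-k}.
\]
If $\nu=2$, then $2x_n=x_{n+1}-x_{n-1}$ for odd $n$. So $M(s)=T\max_n|S_n|$ in both cases.

As $z<1/2$, we have $\max|S_n|\le1$ if and only if $y$ has no factor $0w01\tilde w1$ or $1w10\tilde w0$, where $\tilde w$ is the reversal of $w$. This is equivalent to $y$ being balanced (\cite{Reu}, \cite[Theorem 5.8]{AK}). A balanced word of least period $N\ge2$ has the form $(0w1)^\infty$ with a palindrome $w$ (see \cite[\S5]{AK}), and every $N$ occurs. For such a word $e_{N-1}=-e_0$, whence
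\[
(1-z^N)S_n=e_0(1-z^{N-1})+\sum_{k=1}^{N-2}e_kz^k .
\]
The last sum is smaller than $1-z^{N-1}$ in modulus. If $e_0\ne0$, it is zero or has the sign of $-e_0$, and it is zero between two blocks $0w1$. Therefore $\max|S_n|=(1-z^{N-1})/(1-z^N)$, and Theorem \ref{General} finishes the proof.
\end{proof}

\begin{theorem}\label{Golden}
Let $\alpha=(1+\sqrt5)/2$. Then $t_0(\alpha)=2(5-\sqrt5)/15$, and the discrete part is
\[
\Big\{\frac13\Big\}\cup\Big\{\frac{4F_{4n}}{3L_{4n+1}}\ \Big|\ n\ge0\Big\},
\]
where $F_n$ and $L_n$ are the Fibonacci and Lucas numbers.
\end{theorem}

\begin{proof}
Here $\beta=a$, $D=\sqrt5$ and $s_n=x_{n-1}+x_n-x_{n+1}$. Put $T=2(5-\sqrt5)/15<0.37$ and $p=a^4/(1+a^4)$. Then $DT=4a/3=(1-p)(1-a^6)$.

Let $s\ne0$ be periodic with $M(s)<T$, so that $|s_n|\le1$. If $s_n=1$, then $x_{n-1}$, $x_n$ and $-x_{n+1}$ lie in $(0.26,0.37)$. Hence $s_{n+1}=0$, then $|x_{n+2}|<0.11$, and so $s_{n+2}=s_{n+3}=0$. Thus all gaps are at least $4$, and at every nonzero digit
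\[
|P|,|Q|\le a^4/(1-a^4)<0.171,\qquad P+Q>1-DT>0.175 .
\]
So $P,Q>0$, which means that $s$ is alternating with even gaps. Now $P,Q\le a^4<0.146$, hence $P,Q>a^8$, and every gap is $4$ or $6$. The gap word $4^\infty$ gives $3x=(0,1,1,-1,0,-1,-1,1)^\infty$, with value $1/3$.

Consider a letter $6$ preceded by exactly $k\ge0$ and followed by exactly $l\ge0$ letters $4$. Write $P=p+\delta$ at its left end and $Q=p+\varepsilon$ at its right end. The inequalities $W>1-DT$ at these two cuts read $\delta>a^6\varepsilon$ and $\varepsilon>a^6\delta$. In particular $\delta,\varepsilon>0$. On the other hand
\[
\delta=(-a^4)^k(P'-p),\qquad\varepsilon=(-a^4)^l(Q'-p)
\]
with $P',Q'\in[a^6(1-a^4),a^6]$, so that $p-P'$ and $p-Q'$ lie in $(0.07,0.08)$. Hence $k$ and $l$ are odd, and $k=l$ because $8a^8/7<a^6$. The gap word is therefore $(4^k6)^\infty$ with $k=2n-1$.

It remains to compute $v(4^k6)$. For $k=1$ we have
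\[
11x=(4,4,-3,1,-2,-1,-3,-4,4,0)^\infty,
\]
with value $4/11$. Let $k\ge3$. Then $\delta=\varepsilon=a^{4k}(p-a^6(1-p-\delta))$. At both ends of a letter $6$, the value of $D|x_j|$ is thus
\[
(1-a^6)(1-p-\delta)=DT\,\frac{1-a^{8n}}{1-a^{8n+2}}=D\,\frac{4F_{4n}}{3L_{4n+1}}>0.82 .
\]
We check that all other values of $D|x_j|$ are below $0.8$. Between two letters $4$ we have $P,Q>0.124$. At distance at least $2$ from all nonzero digits, $D|x_j|\le2a^2$. Just before a nonzero digit, $D|x_j|=a(1-Q)+P/a$, with $P,Q$ taken at that digit. Here $Q>0.124$ and $P<0.146$ if the next gap is $4$, while $Q>0.047$ and $P<0.128$ if it is $6$. The position just after a nonzero digit is symmetric. So $v(4^k6)=4F_{4n}/(3L_{4n+1})$, which increases to $T$. Now apply Theorem \ref{General}.
\end{proof}

\section{Discrete part of $\LL(\alpha)$: beyond quadratic units}\label{Beyond}

\begin{theorem}\label{Main}
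Let $\alpha$ be a quadratic Pisot number of norm $\eta c$, where $\eta=\pm1$ and $2\le c\le\alpha^{1/100}$. Put $(A_0,B_0)=(1,2)$ if $\eta=1$ and $(A_0,B_0)=(2,3)$ if $\eta=-1$. Given the words $A_n$ and $B_n$, exactly one even integer $k=k_n\ge0$ minimizes $v((A_n^{k+2}B_n)^2A_n^kB_n)$. With this $k$ put
\[
B_{n+1}=(A_n^{k+2}B_n)^2A_n^kB_n,\qquad A_{n+1}=\begin{cases}A_n^kB_n&\text{if }\eta=1,\\ A_n^{k+2}B_n&\text{if }\eta=-1.\end{cases}
\]
Then $v(A_n)$ increases strictly to $t_0(\alpha)$, and $t_0(\alpha)$ is transcendental. The discrete part of $\LL(\alpha)$ is
\[
\{0,v(1),v(A_0)\}\cup\{v(A_n^jB_n)\mid n\ge0,\ 0\le j\le k_n+4,\ v(A_n^jB_n)<v(A_{n+2})\}.
\]
\end{theorem}

A direct formula for $k_n$ is given in (\ref{Defk}). Together with \S\ref{Unit}, the theorem yields the following dichotomy. For each norm, its hypothesis excludes only finitely many $\alpha$.

\begin{cor}\label{Dich}
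Let $\alpha$ be a quadratic Pisot number with $|\Nm(\alpha)|\le\alpha^{1/100}$. Then the discrete part of $\LL(\alpha)$ is infinite, and $t_0(\alpha)$ is algebraic if and only if $\alpha$ is a unit.
\end{cor}

For the next result put $C_0=1$, $C_1=2$ and $C_{i+2}=C_iC_iC_{i+1}$. These are the reversals of the words which describe the integer case in \cite{Dub,AK}.

\begin{theorem}\label{Finite}
Let $d\ge2$, and let $n\ge0$ be an even integer with $m:=2^{n+2}-1\ge d$. For every sufficiently large integer $c$ there is an integer $b\sim c^{m/(m-1)}$ such that
\[
R(z)=\begin{cases}z^2-bz-c&(d=2),\\ z^d-bz^{d-1}-cz^{d-2}+1&(d\ge3)\end{cases}
\]
is the minimal polynomial of a Pisot number $\alpha$ with $t_0(\alpha)\in\Q(\alpha)$. The discrete part of $\LL(\alpha)$ consists of exactly $n+4$ points, namely
\[
0<v(C_0)<v(C_1)<\dots<v(C_{n+1})<v(C_nC_nC_{n+1}C_{n+1}).
\]
\end{theorem}

For $d\ge3$ these $\alpha$ are units. For $d=2$ and $n=0$ we have $|\Nm(\alpha)|\sim\alpha^{2/3}$, so Corollary \ref{Dich} is false without a restriction on the norm. The sequence $v(C_i)$ is interrupted after finitely many steps, much as in \cite[Theorem 2]{Kan26}. There the cause is an inhomogeneous term. Here it is the near equality $1/\alpha\sim|\alpha_2|^m$.

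\section{Proof of Theorem \ref{Main}}\label{Pf1}
\subsection{Preparation}
We have $\beta=ca\ge2a$, $\beta\le\alpha^{-0.99}$ and $c^2\beta\le2^{-97}$, and we use these bounds freely. Put $m=|A_0|\in\{1,2\}$ and
\[
H_0=\frac{\beta^{m+1}}{1+\beta^m}+\frac{a^m}{1+a^m}.
\]

\begin{lem}\label{Start}
A periodic $s\ne0$ with $DM(s)\le1-H_0$ is alternating. Its gap word is $1^\infty$ or a concatenation of $A_0$ and $B_0$.
\end{lem}

\begin{proof}
Let $g$ be the least gap. At every nonzero digit,
\[
e\beta^{r_0}(1+\varepsilon)+e'(\eta a)^{r_1}(1+\varepsilon')\ge H_0,\qquad|\varepsilon|\le2\beta^g,\quad|\varepsilon'|\le2a^g .
\]
Suppose that $\eta=-1$ and $g=1$. At the right end of a gap $1$ we get $e=1$. At its left end the second term is then $-a(1+\varepsilon')$, which forces $r_0=1$. By periodicity, $s$ is alternating with gap word $1^\infty$.

In all other cases $g\ge m$. The first term is then at least $\beta^{m+1}/(1+\beta^m)-3a^{2m}>\beta^{m+1}/5$. So $e=1$ and $r_0\le m+1$.
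\end{proof}

Let $\Ht$ be the multiplicative Weil height relative to $K=\Q(\alpha)$, and put $h=\log\Ht/\log\alpha$. For nonzero $y,y'\in K$ we have
\[
h(yy'^{\pm1})\le h(y)+h(y'),\qquad h(y\pm y')\le h(y)+h(y')+1,\qquad|y|\ge\alpha^{-h(y)} .
\]
The last is Liouville's inequality. Also $h(\lambda(w))=h(\mu(w))=|w|$.

If the past of a cut is $w^\infty z$, then $(1-\lambda(w))P$ is a polynomial in $\beta$ of degree at most $|w|+|z|$, with integer coefficients bounded by $2$. Estimating it and $1-\lambda(w)$ at the two real places gives
\begin{equation}\label{Height}
h(P)\le|w|+|z|+1 .
\end{equation}
The same bound holds for $P(w^\infty z)-P(w^\infty z')$ if $|z'|\le|z|$. The analogous bounds hold for $Q$.

Galois conjugation sends $\lambda(w)$ to $1/\mu(w)$. Therefore
\begin{equation}\label{Norm}
|\Nm(\lambda(w))|^{-1}=|\Nm(\mu(w))|=\Big|\Nm\Big(\frac{1\pm\mu(w)}{1\pm\lambda(w)}\Big)\Big|=c^{-|w|}.
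\end{equation}

Consider a pair of words $(A,B)$ in which one cut of $B$, possibly its right end, is {\bf marked}. In a bi-infinite concatenation of $A$ and $B$, the value at the mark of a block $B$ is
\begin{equation}\label{Pair}
W=H+U\sum_{\text{earlier }B}\lambda(w)-V\sum_{\text{later }B}\mu(w),
\end{equation}
where $w$ is the word strictly between the two blocks $B$. To see this, measure $P$ and $Q$ from the fixed points of the affine maps of $A$. If a dot indicates the block at whose mark we evaluate, the constants are given by
\[
H=W(A^\infty\dot BA^\infty),\quad H+U=W(A^\infty B\dot BA^\infty),\quad H-V=W(A^\infty\dot BBA^\infty).
\]
In particular $|U|<1$. Put
\[
L=|A|,\quad\lambda=\lambda(A),\quad\mu=\mu(A),\quad\gamma=|\lambda/\mu|=c^L,\quad\rho=V/U,\quad E=2(U+V|\mu|).
\]
We call the pair {\bf good} if it has the following properties.
\begin{itemize}
\item[(G1)] Each of $A,B$ has an odd number of letters, $L<|B|\le4L$, and $|B|$ is odd if $\eta=-1$.
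\item[(G2)] $U,V>0$, $|\Nm(\rho)|\le1$ and $\alpha^{-3L/2}\le\rho\le\alpha^{2L}$. If $\eta=1$, then $\rho\ge1$.
\item[(G3)] In every concatenation of $A$ and $B$, all unmarked cuts have $W>H+E$.
\end{itemize}
For a good pair, all marked cuts have $W\le H+E$ by (\ref{Pair}). From (\ref{Height}) we get
\begin{equation}\label{HUV}
h(H)\le9L,\qquad h(U)\le10L,\qquad h(V)\le10L .
\end{equation}

The pair $(A_0,B_0)$, marked at the right end of $B_0$, is good. Indeed, $H=H_0$ and
\[
U=\frac{\beta^{2m+1}(1-\beta)}{1+\beta^m},\qquad V=\frac{a^m(1-\eta a)}{1+a^m}.
\]
So $\rho$ is within a factor $2$ of $c^{-2m-1}\alpha^{m+1}$, and $|\Nm(\rho)|=c^{-2m-2}$ by (\ref{Norm}). At an unmarked cut, $W\ge\beta^m(1-\beta)>\beta^m/2+3\beta^{m+1}\ge H+E$.

\subsection{Renormalization}
Fix a good pair. Let $k$ be the least even integer with
\begin{equation}\label{Defk}
\gamma^k>\theta:=\frac{\rho(1-\mu^2)}{\lambda^2(1-\lambda^2)} .
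\end{equation}
Since $\theta\ge\rho\lambda^{-2}\ge\alpha^{L/2}\gamma^{-2}\ge\gamma^{48}$, we have $k\ge50$. Also $\gamma^k\le\gamma^2\theta\le2\alpha^{4L}$.

Let $j\in\{k-2,k\}$. Then $h(\gamma^j)\le9L$, and $h(\theta)\le28L$ by (\ref{HUV}). Moreover $\theta\ne\gamma^j$, because $|\Nm(\theta)|\le\gamma^{-4}$. Liouville's inequality gives
\begin{equation}\label{Liou}
|1-\theta\gamma^{-j}|\ge\alpha^{-38L}\ge|\lambda|^{39}\qquad(j=k-2,\,k).
\end{equation}
For even $j$ put $\omega(j)=U\lambda^{j+2}-V\mu^j$. Then
\[
\omega(j)-\omega(j+2)=U\lambda^{j+2}(1-\lambda^2)(1-\theta\gamma^{-j}).
\]
Thus $\omega$ increases up to $k$ and decreases afterwards. With $\Delta=U|\lambda|^{k+48}$, we obtain from (\ref{Liou}) and $\rho<\gamma^k\lambda^2$ that
\begin{equation}\label{Sep}
\omega(j)<\omega(k)-3\Delta\quad(j\ne k),\qquad\omega(k)>\omega(k+2)\ge\tfrac34U\lambda^{k+4}>3\Delta .
\end{equation}
Put $X=A^kB$ and $Y=A^{k+2}B$. In a concatenation of blocks $A^jB$, the value at the {\bf junction} of two adjacent blocks means $W$ at the mark of the left one.

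\begin{lem}\label{Step1}
Suppose that a periodic concatenation of blocks $A^jB$, not all equal, has $W\ge H+\omega(k)-\Delta$ at every junction. Then its blocks are $X$ and $Y$. Further, in any concatenation of $X$ and $Y$, each junction $Y.X$ satisfies $|W-H-\omega(k)|\le\Delta$.
\end{lem}

\begin{proof}
Let $j_0$ be the least exponent. By (\ref{Pair}), at a junction $A^iB.A^jB$ we have
\[
W-H=U\lambda^i(1+\varepsilon)-V\mu^j(1+\varepsilon'),\qquad|\varepsilon|,|\varepsilon'|\le2|\lambda|^{j_0+1},
\]
and this is positive by hypothesis. Recall that $\lambda<0$. If $i$ is odd, then $j$ must be odd, and by periodicity all exponents are odd. Then some junction has $j\ge i+2$, and there $V|\mu|^j\le U\rho\mu^2|\mu|^i\le U|\lambda|^i/2$, a contradiction. So all exponents are even.

At a junction with $i>j=j_0$ we get $2U\lambda^{j_0+2}>V\mu^{j_0}$. Hence $\gamma^{j_0}>\theta/4\ge\gamma^{k-4}$, that is, $j_0\ge k-2$. Note that $V\mu^{k-2}\le\gamma^2U\lambda^k$. So at every junction with $i>j$,
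\[
|W-H-(U\lambda^i-V\mu^j)|\le2|\lambda|^{49}(U\lambda^k+V\mu^{k-2})\le\Delta .
\]
This estimate also proves the last assertion. By (\ref{Sep}) and $U\lambda^{k+2}(1-\lambda^2)>3\Delta$, the only possible junction with $i>j$ is $(i,j)=(k+2,k)$. So the largest exponent is $k+2$ and the least is $k$.
\end{proof}

\begin{lem}\label{Step2}
Put $B'=YYX$, with the mark of its second $Y$. Put $A'=X$ if $\eta=1$ and $A'=Y$ if $\eta=-1$. Then $(A',B')$ is good, and its constants satisfy
\[
H+\tfrac12U\lambda^{k+4}<H'<H'+E'<H+E .
\]
If a periodic concatenation of $X$ and $Y$ contains both and has $W\ge H'$ everywhere, then it is a concatenation of $A'$ and $B'$ containing $B'$.
\end{lem}

\begin{proof}
Write $\lambda_X=\lambda(X)$, and so on. By (G1), $\lambda_X<0$ and $\mu_X$ has the sign $-\eta$. Also $\lambda_Y=\lambda^2\lambda_X$ and $\mu_Y=\mu^2\mu_X$. Crossing $X$ or $Y$ to the right transforms the first sum $S$ in (\ref{Pair}) into $\lambda^k+\lambda_XS$ or $\lambda^{k+2}+\lambda_YS$. The second sum behaves likewise when we cross to the left. Moving the fixed points of these maps to $0$ and $1$, we get at every junction
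\[
W=G+u_1p+u_2q,
\]
where $G$ is a constant and
\[
u_1=\frac{U\lambda^k(1-\lambda^2)}{(1-\lambda_X)(1-\lambda_Y)},\qquad u_2=\frac{V\mu^k(1-\mu^2)}{(1-\mu_X)(1-\mu_Y)} .
\]
Crossing a block transforms the past coordinate $p$ and the future coordinate $q$ as follows:
\begin{align*}
X&:\quad p\mapsto1+\lambda_X(p-1),&q&\mapsto\mu_Xq,\\
Y&:\quad p\mapsto\lambda_Yp,&q&\mapsto1+\mu_Y(q-1).
\end{align*}
Put $r=u_2/u_1$. From $\gamma^{-2}\le\theta\gamma^{-k}<1$ and (\ref{Norm}) we get
\[
\mu^2/2\le r\le2\lambda^2,\qquad|\Nm(r)|\le c^{|X|+|Y|}.
\]
At the junction between maximal runs $Y^i$ and $X^j$,
\begin{equation}\label{Runs}
W-G=u_1\lambda_Y^i(1+\varepsilon)+u_2\mu_X^j(1+\varepsilon'),\qquad|\varepsilon|,|\varepsilon'|\le2|\lambda_X| .
\end{equation}

{\it Case $\eta=1$.} The maps above give
\[
H'=G+u_1\lambda_Y^2,\quad U'=u_1\lambda_Y^2|\lambda_X|(1-\lambda_Y^2),\quad V'=u_2|\mu_X|(1-\mu_Y^2).
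\]
So $\rho'=rc^{-|X|}\lambda_Y^{-2}(1-\mu_Y^2)/(1-\lambda_Y^2)$. Since $\rho\ge1$, we have $c^{|X|}>\gamma^k>\lambda^{-2}$. Hence
\[
\rho'\mu_X^2\le4\lambda^{-2}c^{-3|X|}\le1,\qquad\rho'\ge\tfrac12(c\beta)^{-2L}(c\beta^2)^{-|X|}\ge1 .
\]
The second term in (\ref{Runs}) is at most $2u_2\mu_X^2\le4\lambda^2u_1\lambda_Y^2$. If $i\ne2$, the first is at most $2u_1\lambda_Y^4$. So $W\ge H'$ forces $i=2$, and the word is a concatenation of $X$ and $YYX$.

{\it Case $\eta=-1$.} Now
\[
H'=G+u_2\mu_X,\quad U'=u_1\lambda_Y^2(1-\lambda_X),\quad V'=u_2\mu_X\mu_Y^2(1-\mu_X).
\]
So $\rho'=r\mu_Xc^{-2|Y|}(1-\mu_X)/(1-\lambda_X)$, and
\[
1\ge\rho'\ge\tfrac14(\alpha c^2)^{-|Y|}\ge\alpha^{-3|Y|/2}.
\]
Since $u_1|\lambda_Y|\ge u_2|\lambda_X|/2\ge4u_2\mu_X$, the choice $i=1$ in (\ref{Runs}) gives $W\le G<H'$. Since $u_1\lambda_Y^2\le2u_2\mu_X(c\beta)^{|Y|}$, the choice $j\ge2$ gives $W<H'$. So $i\ge2$ and $j=1$, and the word is a concatenation of $Y$ and $YYX$.

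In both cases $|\Nm(\rho')|=|\Nm(r)|c^{-2|X|-4|Y|}\le1$ by (\ref{Norm}). This proves (G2), and (G1) is clear. In a concatenation of $A'$ and $B'$, the new marks are exactly the junctions $Y.X$. We have $u_1|\lambda_X|<u_2/10$, so at every other junction
\[
H+E\ge W\ge G+u_2-4u_1|\lambda_X|>G+u_1|\lambda_X|>H'+E' .
\]
Together with (G3) for $(A,B)$, this gives (G3) for $(A',B')$. Finally $H'\ge H+\omega(k)-\Delta>H+U\lambda^{k+4}/2$, by Lemma \ref{Step1} and (\ref{Sep}).
\end{proof}

\subsection{End of the proof}
By the two lemmas, $\Wm((A^{j+2}B)^2A^jB)\ge H+\omega(k)-\Delta$ holds for $j=k$ and for no other even $j$. Thus Lemma \ref{Step2} generates the pairs $(A_n,B_n)$ of the theorem, and they are all good. We attach the index $n$ to their constants.

The word $A_{n+1}^\infty$ has no mark of level $n+1$, but it has marks of level $n$. By (G3) and (\ref{Pair}),
\[
H_{n+1}+E_{n+1}<\Wm(A_{n+1})\le H_n+2U_n\lambda_n^{k_n}\le H_n+E_n .
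\]
Hence $H_n$ increases strictly and $\Wm(A_n)$ decreases strictly to a common limit $H_\infty$. Moreover $H_n+E_n\to H_\infty$, and $k_n\ge50$ gives
\begin{equation}\label{Fast}
H_n<H_\infty<\Wm(A_{n+1})\le H_n+\alpha^{-49|A_n|}.
\end{equation}
Put $T=(1-H_\infty)/D$. Then $v(A_n)$ increases strictly to $T$. For $\eta=-1$ we also have $v(1)<T$, since $\Wm(1)=\beta/(1+\beta)-a/(1-a)>H_0+E_0$.

Let $s\ne0$ be periodic with $M(s)<T$. For large $n$, its gap word cannot be a concatenation of $A_n$ and $B_n$ containing $B_n$, because a mark has $W\le H_n+E_n$. By Lemmas \ref{Start}, \ref{Step1} and \ref{Step2}, the gap word is therefore $1^\infty$, $A_0^\infty$, or $(A_n^jB_n)^\infty$ for some $n$ and $j$.

We now decide which $j$ occur. If $j\ge k_n+5$, then
\[
\Wm(A_n^jB_n)\le H_n+4U_n|\lambda_n|^{k_n+5}<H_{n+1}.
\]
If $j\le k_n+4$, then $\Wm(A_n^jB_n)$, being the value at the mark, satisfies $h\le2|A_n^jB_n|+|B_n|+3\le3|A_{n+1}|$ by (\ref{Height}). By (\ref{HUV}) and Liouville's inequality, either
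\[
\Wm(A_n^jB_n)\le H_{n+1}\qquad\text{or}\qquad\Wm(A_n^jB_n)\ge H_{n+1}+\alpha^{-13|A_{n+1}|}.
\]
In view of (\ref{Fast}), the condition $v(A_n^jB_n)<T$ is thus equivalent to $v(A_n^jB_n)<v(A_{n+2})$. Each $n$ contributes finitely many words, and their values tend to $T$ as $n\to\infty$. By Theorem \ref{General}, $t_0(\alpha)=T$ and the discrete part is as stated.

Roth's theorem for number fields \cite[Theorem D.2.1]{HS} says that, for a real algebraic $\zeta$ and $\varepsilon>0$, only finitely many $y\in K$ satisfy $|\zeta-y|<\Ht(y)^{-2-\varepsilon}$. By (\ref{HUV}) and (\ref{Fast}), the distinct elements $H_n\in K$ satisfy $|H_\infty-H_n|\le\Ht(H_n)^{-5}$. So $H_\infty$ is transcendental, and so is $T$. \qed

\section{Proof of Theorem \ref{Finite}}\label{Pf2}
\subsection{Preparation}
Fix $d$ and $n$, and put $L=2^n$, so that $m=4L-1$. Let $b$ range over the integers between $\frac12c^{m/(m-1)}$ and $2c^{m/(m-1)}$. Asymptotic notation refers to $c\to\infty$, uniformly in $b$ and in all words and exponents which occur.

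By Rouch\'e's theorem, $R$ has $d-1$ roots in $|z|<1/2$ and one real root $\alpha\sim b$. As $R(0)\ne0$, it is irreducible and $\alpha$ is a Pisot number. Since $m\ge d$, we have $c(c/b)^{d-2}\to\infty$. So a constant multiple of $R(cz/b)$ tends to $z^{d-2}(z+1)$. Hence $\alpha_2=-\beta\sim-c/b$ is real, and $\alpha_j=o(\beta)$ for $j\ge3$. Expanding the product in (\ref{Laurent}), we find
\[
\tau_0\sim a,\qquad\kappa_q\sim\beta^q\quad\text{uniformly in }q\ge0 .
\]

Call a concatenation of $C_i$ and $C_{i+1}$ a word of {\bf level} $i$. It is also a word of every lower level. We have $\lambda(C_i)=-\beta^{2^i}$. Put $u_i=\beta^{2^{i+1}-1}$. If the dots stand for left infinite words of level $i$, then for any finite word $w$,
\begin{equation}\label{Compare}
P(\cdots C_iw)-P(\cdots C_{i+1}w)\sim\lambda(w)u_i .
\end{equation}
For $i=0$ this follows from (\ref{PQ}). For the induction step, note that a word of level $i+1$ ends in $C_{i+1}$. So the two pasts at level $i+1$ are $\cdots C_{i+1}C_{i+1}w$ and $\cdots C_iC_{i+1}w$, and $u_{i+1}=-\lambda(C_{i+1})u_i$.

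For the future we have $Q=O(a)$ and $Q(2\cdots)-Q(1\cdots)\sim a$. If two futures have a common prefix $w$, their values of $Q$ differ by $O(a^{|w|+1})$.

Put $X=C_n$, $Y=C_{n+1}$, $u=u_n$ and $y=\beta^L$. Then $\lambda(X)=-y$ and $\lambda(Y)=-y^2$. As $n$ is even, $X$ begins with $1$ and $Y$ with $2$. Since $a/\beta^m\sim b^{m-1}/c^m$, we have
\[
a\asymp\beta^m=uy^2,\qquad a^L=O(y^3),\qquad a=o(y^2).
\]
Define $G_1=W(X^\infty Y.Y^\infty)$ and $G_2=W(Y^\infty.X^\infty)$. By (\ref{Compare}),
\begin{equation}\label{G12}
G_1-G_2=a(1+o(1))-\beta^m(1+o(1)).
\end{equation}

\begin{lem}\label{Tune}
We can choose $b$ so that $G_1-G_2\sim uy^4/2$.
\end{lem}

\begin{proof}
By (\ref{G12}), $G_1-G_2$ is negative at the lower end of the range of $b$ and exceeds $\beta^m$ at the upper end. Take the first $b$ with $G_1-G_2\ge uy^4/2$. It suffices to show that replacing $b$ by $b+1$ always changes $G_1-G_2$ by $O(a^2)$, which is $o(uy^4)$.

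The pasts $X^\infty Y$ and $Y^\infty$ share the suffix $w=C_1C_2\cdots C_{n+1}$, and $|w|=m-1$. So $G_1-G_2=\sum e_q\tau_q/\tau_0$, summed over $q\ge1$ and $q\le-m$, with coefficients $|e_q|\le2$ independent of $b$ and $c$.

Let $f_b$ be the function in (\ref{Laurent}). Then $1/f_{b+1}=1/f_b+1$, so $f_b-f_{b+1}=f_bf_{b+1}$. Let $a$ and $\beta$ denote here the larger of their values at $b$ and $b+1$. Multiplying the two series, we see for $q\ge0$ that $\tau_q$ changes by $O((q+1)a^{q+2})$ and $\tau_{-q}$ by $O((q+1)a^2\beta^q)$. Hence $G_1-G_2$ changes by $O(a^2+a\beta^m)=O(a^2)$.
\end{proof}

Fix this $b$. By (\ref{G12}) we have $a\sim\beta^m$, that is, $b\sim c^{m/(m-1)}$.

\subsection{Periodic words below the threshold}
In a word of level $n$, the estimates above give, for $i,l\ge1$,
\begin{align}
W(\cdots YX^lY.Y\cdots)&=G_1+(-1)^luy^{l+2}(1+o(1))+O(uy^8),\label{CutA}\\
W(\cdots XY^i.X\cdots)&=G_2+(-1)^iuy^{2i}(1+o(1))+O(uy^5),\label{CutB}\\
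W(\cdots YY.Y\cdots)&=G_2+uy^2(1+o(1)).\label{CutC}
\end{align}
Put $A=X^2Y^2$, $B=X^4Y^2$, $H=W(A^\infty X^4Y.YA^\infty)$ and $T=(1-H)/D$. Then
\[
H\sim\beta^2,\qquad H-G_1\sim uy^6,\qquad H-G_2\sim uy^4/2 .
\]

Take a word of level $i\le n$, and a cut which is not the right end of a block $C_{i+1}$. For some $j\le i$, this cut is the right end of a block $C_j$ of level $j$. The past in the definition of $H$ ends in $C_{j+1}$ at that level, and $a=o(u_j)$. So $W-H\sim u_j$ at this cut, by (\ref{Compare}). Combining this with (\ref{CutA})--(\ref{CutC}), we get
\[
\Wm(C_i)-H\sim u_i\quad(i\le n),\qquad\Wm(Y)-H\sim uy^2,\qquad\Wm(A)-H\sim uy^4/2 .
\]
Thus the numbers listed in the theorem increase strictly and lie below $T$.

Conversely, let $s\ne0$ be periodic with $M(s)\le T$. At each nonzero digit, $e\beta^{r_0}(1+o(1))+O(\beta^3)\ge H$. So $s$ is alternating and its gap word has level $0$.

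Suppose that the gap word has level $i<n$ and is not $C_i^\infty$. After a factor $C_{i+1}C_i^lC_{i+1}$ with $l\ge0$, we have by (\ref{Compare})
\[
P-P(C_i^\infty C_{i+1})\sim(-1)^l\beta^{2^i(l+2)}u_i .
\]
The past in the definition of $H$ is of this form with $l=2$. For $l=2$ the right side is at least $\beta^{3L-1}$, while $Q=O(\beta^{4L-1})$. So $W\ge H$ forces $l\in\{0,2\}$, and the gap word has level $i+1$.

Hence the gap word is either $C_i^\infty$ with $i\le n+1$, or a word of level $n$ containing both $X$ and $Y$. In the latter case, (\ref{CutB}) shows that every run of $Y$ has length $2$. Then (\ref{CutA}) shows that every run of $X$ has length $2$ or $4$. So the word is a concatenation of $A$ and $B$.

We claim that every periodic concatenation of $A$ and $B$ which contains $B$ has a cut with $W<H$. Choose a block $B$ for which the number $k\ge0$ of blocks $A$ immediately before it is least. Compare its cut $X^4Y.Y$ with the cut defining $H$. Since $B=XXA$, the two pasts are $\cdots XA^{k+1}X^4Y$ and $\cdots YA^{k+1}X^4Y$. By the choice of $k$, both futures begin with $YA^kXX$. Therefore
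\begin{align*}
W-H&=-uy^{6k+12}(1+o(1))+O\big(a^{(6k+4)L+1}\big)\\
&=-uy^{6k+12}(1+o(1))+O(uy^{6k+14})<0,
\end{align*}
where we used $a\le\beta$ and $a^{4L+1}=O(uy^{14})$. This proves the claim.

So the only nonzero periodic $s$ with $M(s)\le T$ have the gap words $C_0^\infty,\dots,C_{n+1}^\infty$ and $A^\infty$. In $(A^kB)^\infty$, the value at the cut $X^4Y.Y$ tends to $H$ as $k\to\infty$, and all other cuts have $W>H$. Thus $v(A^kB)$ tends to $T$ from above. By Theorem \ref{General}, $t_0(\alpha)=T$ and the discrete part is as stated.

Finally, $T=|x_0(s)|$ for an alternating $s$ with gap word $A^\infty BA^\infty$. Write $s=s'+s''$, where $s'$ is periodic, and $s''$ vanishes far to the left and is eventually periodic. Then $x_0(s')\in\Q$, and $x_0(s'')\in\Q(\alpha)$ by (\ref{Cong}). Hence $T\in\Q(\alpha)$. \qed

\section{Open problems}
We have not determined the discrete part for all quadratic Pisot numbers. The range $|\Nm(\alpha)|>\alpha^{1/100}$ remains open, apart from the examples of Theorem \ref{Finite}.
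\begin{enumerate}
\item What is the supremum of the exponents which can replace $1/100$ in Corollary \ref{Dich}? By Theorem \ref{Finite} it is at most $2/3$.
\item Let $\alpha$ be a Pisot number which is not a quadratic unit. Is $t_0(\alpha)$ transcendental exactly when the discrete part is infinite? This holds for integers and in the cases of Theorems \ref{Main} and \ref{Finite}.
\item Is there a Pisot unit of degree at least $3$ with transcendental $t_0(\alpha)$?
\end{enumerate}

\end{document}
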